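\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb Z}} \def\R{{\mathbb R}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\de}{\partial}
\newcommand{\ii}{{\mathbf i}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Addendum}[Theorem]{Addendum}

\begin{document}

\title{\Large On the compression of 4-manifolds\\ from 7-space to 6-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ be any closed connected oriented smooth 4-manifold.
We prove that {\it an embedding $N\to S^7$ is isotopic to an embedding into $S^6$ if and only if its image is the regular zero set of a map $S^7\to\R^3$ and the cup products in its complement vanish for all coefficients}.
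This solves the compression problem from $S^7$ to $S^6$, stated by Crowley and Skopenkov.
Earlier criteria assumed $H_1(N)=0$.
The same criterion holds for embeddings of $(\lceil n/2\rceil-2)$-connected $n$-manifolds into $S^{n+3}$, for every $n\ge4$.

The first condition is decided by a vector bundle of rank 3 over $S^7$.
We find the exact indeterminacy of this bundle: it consists of the framed bordism classes of the hypersurfaces of $N$.

As an application we list the embeddings $S^1\times S^3\to S^7$ that can be moved into $S^6$, and those that can be moved into $S^5$.
\end{abstract}

\tableofcontents

\section{Overview and main results}\label{s:intro}

Embeddings and isotopies are smooth unless stated otherwise, and $\Z$-coefficients are omitted.
An embedding into $S^m$ is {\it compressible} if it is isotopic to an embedding whose image lies in the equator $S^{m-1}$.
By a {\it knot} we mean an element of the group $E^7(S^4)\cong\Z_{12}$ of isotopy classes of embeddings $S^4\to S^7$ \cite{Ha66}, \cite[\S1]{Sk10}.
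The embedded connected sum of an embedding $f$ and a knot $k$ is written $f\#k$.

\begin{Remark}[The compression problem in general]\label{r:general}
The problem of recognizing compressible embeddings of an $n$-manifold into $S^m$ goes back to Haefliger \cite{Ha66} and Hirsch \cite{Hi66}.
For $2m\ge3n+5$ and $m\ge n+4$ the obstruction is a self-linking class; see \cite[Theorem A and \S1.5]{Kl02} and the references there.
Vrabec \cite{Vr89} treated PL embeddings of $k$-connected $n$-manifolds into $\R^{2n-k}$, $1\le k\le n-4$.
In these results the compressed embedding has codimension at least 3.

Less is known for $m=n+3$, where the compressed embedding has codimension 2.
For spheres see \cite{Ha66, Le65}.
The case $n=3$ was solved by Takase for homology spheres \cite{Ta06} and by Skopenkov in general \cite{Sk08}.
For $n=4$ and $H_1(N)=0$, some $f\#k$ is compressible if and only if the Bo\'echat-Haefliger invariant of $f$ vanishes \cite[Remark 2.6]{Sk10}.
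Crowley and Skopenkov ask for a description of the embeddings of a 4-manifold into $S^7$ that are isotopic into $S^{7-j}$, for $j=1,2$ \cite[Problem 2.16]{CS-I}.
\end{Remark}

We solve the latter problem for $j=1$ and every closed connected 4-manifold, allowing torsion in homology.
(Such a manifold has to be orientable in order to embed into $S^6$.)
See Theorems \ref{t:main}, \ref{t:inv} and Corollaries \ref{c:knots}, \ref{c:b1}.
The proof also covers highly connected manifolds of every dimension above 4, in particular all simply-connected 5- and 6-manifolds.
For $j=2$ we solve the problem only for $S^1\times S^3$.

We begin with this manifold.
A map $S^3\to V_{4,2}$ to the Stiefel manifold is a field of normal 2-frames on the standard $S^3\subset S^7$.
So it gives an embedding $D^2\times S^3\to S^7$ and, by restriction, an embedding $S^1\times S^3\to S^7$.
As in \cite[\S1.2]{CS-I}, the latter is denoted by $\tau(l,b)$, where $(l,b)\in\Z^2\cong\pi_3(V_{4,2})$ and $l$ is the linking number of the spheres $\{\pm1\}\times S^3$.
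Every embedding $S^1\times S^3\to S^7$ is isotopic to some $\tau(l,b)\#k$ \cite[Theorem 1.1]{CS-I}.

\begin{Theorem}\label{t:s1s3}
The embedding $\tau(l,b)\#k$ is isotopic to an embedding into

(a) $S^6$ if and only if $l=0$ and $k\in bE^7(S^4)$;

(b) $S^5$ if and only if $l=0$, $b$ is divisible by 12 and $k=0$.
\end{Theorem}

For a fixed $b$ the embeddings $\tau(0,b)\#k$ form $2\gcd(b,6)$ isotopy classes \cite[Theorem 1.2]{CS-II}.
So exactly one of these classes is compressible if $b$ is divisible by 4, and exactly two are otherwise.

\smallskip
{\bf Definition of $x$, trivial products, a complete intersection and a framed Seifert manifold.}
Let $N$ be a closed connected oriented $n$-manifold and $f\colon N\to S^{n+3}$ an embedding.
Let $C$ be the complement of an open tubular neighborhood of $f(N)$, and $x\in H^2(C)\cong\Z$ the class taking the value 1 on a meridian sphere.

$\bullet$ We say that $f$ has {\it trivial products} if $x\cup y=0$ for all $y\in H^j(C;G)$, all $j>0$ and all cyclic groups $G$ (equivalently, all finitely generated abelian groups $G$).

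$\bullet$ We call $f$ a {\it complete intersection} if $f(N)=F^{-1}(0)$ for a map $F\colon S^{n+3}\to\R^3$ having 0 as a regular value.

$\bullet$ A {\it framed Seifert manifold} for $f$ is a compact connected submanifold $V\subset S^{n+3}$ with $\de V=f(N)$, together with a trivialization of its normal bundle.

\smallskip
For $n=4$ the Bo\'echat-Haefliger invariant $\varkappa(f)$ is dual to $x^2$, and the Seifert form $\lambda(f)$ is dual to the cap product $x\cap\cdot\colon H_5(C)\to H_3(C)$ \cite[\S2]{CS-II}.
Hence, when $H_1(N)$ is torsion free, $f$ has trivial products if and only if $\varkappa(f)=0$ and $\lambda(f)=0$.
In general, finite coefficients are needed.

\begin{Example}[proved in \S\ref{s:cor}]\label{e:ex}
(a) For every $d\ge2$ there is a non-compressible embedding $N\to S^7$ of a 4-manifold with $H_1(N)\cong\Z_d$ which has a framed Seifert manifold, and for which all products in $\widetilde H^*(C;\Z)$ vanish.

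(b) For the standard embedding $f\colon T^4\to\R^5\subset S^7$ of the torus, $f\#k$ is compressible if and only if $2k=0$.
\end{Example}

Here are two consequences of the general theorems that need no further definitions.

\begin{Corollary}[proved in \S\ref{s:cor}]\label{c:knots}
For an embedding $f\colon N\to S^7$ of a closed connected oriented 4-manifold the following are equivalent:

(i) $f$ has trivial products;

(ii) $f\#k$ is compressible for some knot $k$;

(iii) some homeomorphism of $S^7$ carries $f(N)$ into $S^6$;

(iv) $S^7-f(N)$ is homotopy equivalent to a suspension.
\end{Corollary}

\begin{Corollary}[proved in \S\ref{s:cor}]\label{c:b1}
If the conditions of Corollary \ref{c:knots} hold and $H_1(N)$ is finite, then $f\#k$ is compressible for exactly one knot $k$.
\end{Corollary}

For $n=4$ the connectivity assumption in the next theorem only says that $N$ is connected.

\begin{Theorem}\label{t:main}
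Let $n\ge4$ and let $N$ be a closed oriented $(\lceil n/2\rceil-2)$-connected $n$-manifold.
For an embedding $f\colon N\to S^{n+3}$ the following are equivalent:

(i) $f$ is compressible;

(ii) $f$ has trivial products and is a complete intersection;

(iii) $f$ has trivial products and has a framed Seifert manifold.
\end{Theorem}

The second main result explains how to check (ii).
In \S\ref{s:def} we define {\it gluings} for $f$.
A gluing $\varphi$ determines a vector bundle of rank 3 over $S^{n+3}$, and so a class $a(\varphi)\in\pi_{n+2}(S^3)$.
Let $A(f)$ be the set of all these classes.
For $n=4$ a gluing also determines a map
$$e_\varphi\colon H^1(N)\to\pi_3^S=\Z_{24},$$
which sends $u$ to the framed bordism class of a hypersurface dual to $u$.
Stabilization maps $\pi_6(S^3)\cong\Z_{12}$ injectively to $\pi_3^S$ \cite{To62}, and we identify $\pi_6(S^3)$ with $2\Z_{24}$.

\begin{Theorem}\label{t:inv}
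In the setting of Theorem \ref{t:main}, suppose that $f$ has trivial products.

(a) The set $A(f)$ is non-empty, and $f$ is compressible if and only if $0\in A(f)$.
If $H^1(N)=0$ (in particular, if $n\ge5$), then $A(f)$ has only one element.

(b) If $n=4$, then for every gluing $\varphi$
$$A(f)=a(\varphi)+\im e_\varphi.$$
So $f$ is compressible if and only if $a(\varphi)=e_\varphi(u)$ for some $u\in H^1(N)$.
\end{Theorem}

\begin{Addendum}\label{a:add}
For a knot $k$ the set $A(k)$ has one element $a(k)$, and $a\colon E^7(S^4)\to\pi_6(S^3)$ is an isomorphism.
If $n=4$, then for every gluing $\varphi$ for $f$ there is a gluing $\varphi'$ for $f\#k$ such that
$$a(\varphi')=a(\varphi)+a(k)\quad\text{and}\quad e_{\varphi'}=e_\varphi.$$
Moreover, $A(f\#k)=A(f)+a(k)$.
\end{Addendum}

Theorems \ref{t:main}, \ref{t:inv} and Addendum \ref{a:add} are deduced in \S\ref{s:def} from lemmas proved in \S\S\ref{s:min}--\ref{s:change}.
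The idea of the proof and its relation to earlier work are described in \S\ref{s:disc}.

\section{Definition of the invariants}\label{s:def}

From now on

$\bullet$ $n\ge4$, \ $q:=\lceil n/2\rceil$ and $S:=S^{n+3}$;

$\bullet$ $N$ is a closed oriented $(q-2)$-connected $n$-manifold, identified with $f(N)\subset S$;

$\bullet$ $T$ is a tubular neighborhood of $N$, identified with the unit disk bundle $\pi\colon T\to N$ of the oriented normal bundle $\nu$, and $C=S-\Int T$;

$\bullet$ $\omega$ is the oriented plane bundle over $\de C$ tangent to the fibers of $\de C\to N$;

$\bullet$ $\mathcal L$ is an oriented plane bundle over $C$ with Euler class $2x$, and $\varepsilon$ is the trivial line bundle.

All vector bundles carry metrics.

\smallskip
{\bf Definition of a gluing $\varphi$, of $\zeta_\varphi$ and of $a(\varphi)$.}
A {\it gluing} is an orientation-preserving isometry $\varphi\colon\omega\to\mathcal L|_{\de C}$.
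The tautological section of $\pi^*\nu$ gives a splitting $\pi^*\nu|_{\de C}=\varepsilon\oplus\omega$.
Define an oriented bundle of rank 3 over $S=T\cup C$ by
$$\zeta_\varphi:=\pi^*\nu\ \cup_{\id\oplus\varphi}\ (\varepsilon\oplus\mathcal L).$$
The tautological section over $T$ and the unit section of $\varepsilon$ over $C$ form a section of $\zeta_\varphi$.
It is transversal to the zero section and vanishes exactly on $N$.
(This is a real analogue of the Serre construction in algebraic geometry.)
Let
$$a(\varphi)\in\pi_{n+2}(SO_3)=\pi_{n+2}(S^3)$$
be the clutching class of $\zeta_\varphi$.
The set $A(f)$ depends only on the isotopy class of $f$.

For a map $u\colon N\to\R/2\pi\Z$ let $u\varphi$ be the composition of $\varphi$ with the rotation of $\omega$ through the angle $u\circ\pi$.
We identify homotopy classes of such maps $u$ with elements of $H^1(N)$.

\smallskip
{\bf Definition of the $\varphi$-framing and of $e_\varphi$.}
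Take a ball $D\subset S$ containing $T$ in its interior.
An oriented trivialization of $\zeta_\varphi|_D$ restricts to a trivialization of $\zeta_\varphi|_N=\nu$, called the {\it $\varphi$-framing}.
It is well defined up to homotopy.
For $n=4$ let $e_\varphi(u)\in\pi_3^S$ be the class of the preimage $P\subset N\subset D$ of a regular value of $u$, framed by the gradient of $u$ and by the $\varphi$-framing.
Clearly, $e_\varphi(-u)=-e_\varphi(u)$.

\begin{Lemma}\label{l:glu}
(a) If $x^2=0$, then there is a gluing $\varphi$, and every gluing is homotopic to $u\varphi$ for some $u\in H^1(N)$.

(b) Let $s$ be a section of an oriented rank 3 bundle $\zeta$ over $S$ such that $s^{-1}(0)=N$ and $ds\colon\nu\to\zeta|_N$ is an orientation-preserving isomorphism.
Then $ds$ extends to an isomorphism $\zeta_\varphi\to\zeta$ for some gluing $\varphi$.
\end{Lemma}

\begin{proof}[Proof of (a)]
The class $x$ restricts to a generator on each fiber of $\de C\to N$.
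So by the Gysin sequence $W_3(\nu)=e(\nu)=0$.
Hence the structure group of $\nu$ lifts to $U_2$, i.e.\ $\de C$ is the projectivization of a complex bundle $\xi$ of rank 2.
Let $h:=c_1(\mathcal O(1))\in H^2(\de C)$.
By the Leray-Hirsch theorem $H^*(\de C)$ is a free $H^*(N)$-module with basis $1,h$.
Tensoring $\xi$ with a line bundle, we achieve $h=x|_{\de C}$.
Then $h^2=0$, so the relation $h^2+c_1(\xi)h+c_2(\xi)=0$ gives $c_1(\xi)=0$.
Therefore
$$e(\omega)=2h+c_1(\xi)=2x|_{\de C},$$
and a gluing exists.
Two gluings differ by a map $\de C\to SO_2$, and $H^1(\de C)=\pi^*H^1(N)$.
\end{proof}

\begin{proof}[Proof of (b)]
Extend $ds$ to an isomorphism $\pi^*\nu\to\zeta|_T$.
If $T$ is small, the linear homotopy from $s|_T$ to the tautological section has no zeros outside $N$.
So we may assume that these sections coincide on $T$.
Over $C$ we have $\zeta=\varepsilon\oplus s^\perp$, and $s^\perp|_{\de C}=\omega$.
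The Euler class of $s^\perp$ takes the value 2 on a meridian, so $s^\perp\cong\mathcal L$.
The restriction of this isomorphism to $\de C$ is the required gluing.
\end{proof}

{\bf Definition of the push-off, of $\Phi$ and of a minimal Seifert manifold.}
Let $V$ be a framed Seifert manifold.
Its {\it push-off} is the map $V\to S-V$ given by a small shift along a vector of the framing.
The interior of $V$ is a closed subset and a codimension 2 submanifold of $S-N$.
So the Thom isomorphism gives a homomorphism
$$\Phi\colon H^j(V;G)\cong H^{j+2}(S-N,S-V;G)\to H^{j+2}(S-N;G).$$
Since $V$ meets a meridian sphere once, $\Phi(1)=x$ for a suitable coorientation of $V$.
Hence
$$x\cup y=\Phi(y|_{\Int V})\quad\text{for every}\quad y\in H^*(S-N;G).\eqno(*)$$
We call $V$ {\it minimal} if it is $(q-1)$-connected and, in case $n=2q$, the groups $H_q(V,N)$ and $H_{q-1}(N)$ are isomorphic.

\begin{Lemma}[proved in \S\ref{s:min}]\label{l:min}
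If $f$ has a framed Seifert manifold, then it has a minimal one.
\end{Lemma}

\begin{Lemma}[proved in \S\ref{s:push}]\label{l:push}
Let $V$ be a $(q-1)$-connected framed Seifert manifold for $f$.

(a) If $n=2q$, then the following maps are onto:
$$H_{q+1}(S-V)\to H_{q+1}(S-N),\qquad \Phi\colon H^{q+1}(V;G)\to H^{q+3}(S-N;G).$$

(b) If $V$ is minimal and $f$ has trivial products, then the push-off is null-homotopic.

(c) If the push-off is null-homotopic, then $f$ is compressible.
\end{Lemma}

A gluing $\varphi$ is {\it unlinked} if the map $N\to\de C\subset C$ given by the first vector of the $\varphi$-framing is null-homotopic.

\begin{Lemma}[Change of gluing; proved in \S\ref{s:change}]\label{l:change}
Let $n=4$ and let $\varphi$ be an unlinked gluing.
Then for every $u\in H^1(N)$ the gluing $u\varphi$ is unlinked, and
$$a(u\varphi)-a(\varphi)=\pm e_\varphi(u),$$
where the sign does not depend on $u$.
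\end{Lemma}

We also use the following two standard facts.

(S) If $K$ is a proper closed subset of the equator $S^{m-1}$, then $S^m-K$ is homotopy equivalent to the suspension of $S^{m-1}-K$.
So all its reduced cup products vanish.

(Z) By Zeeman's unknotting theorem \cite{Ze63}, $f\#k$ and $f$ differ by a PL homeomorphism of $S^7$.
So one of them has trivial products if and only if the other does.

\begin{proof}[Proof of Theorem \ref{t:main}]
$(i)\Rightarrow(ii)$.
Let $N\subset S^{n+2}$.
The products are trivial by (S).
An oriented submanifold of codimension 2 is the zero set of a transversal section of an oriented plane bundle.
Over $S^{n+2}$ this bundle is trivial, so we obtain a map $F'\colon S^{n+2}\to\R^2$ with regular zero set $N$.
Extend $F'$ to $S$ and put $F:=(t,F')$, where $t$ is the height function vanishing on the equator.

$(ii)\Rightarrow(iii)$.
Take a regular value $w\in S^2$ of $F/|F|$.
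The component of $F^{-1}([0,\infty)w)$ that contains $N$ is a framed Seifert manifold.

$(iii)\Rightarrow(i)$.
Apply Lemmas \ref{l:min} and \ref{l:push}.bc.
\end{proof}

\begin{proof}[Proof of Addendum \ref{a:add}]
For a knot we have $H^4(C)=0$ and $H^1(S^4)=0$.
So by Lemma \ref{l:glu}.a there is exactly one gluing $\psi$ for $k$, up to homotopy.

Near a point of $N$ the section of $\zeta_\varphi$ is the projection $D^4\times D^3\to D^3$ in suitable coordinates.
The same holds for $\zeta_\psi$ near a point of $k(S^4)$.
Delete these two balls and identify the resulting boundaries by a reflection of the factor $D^4$.
We obtain a bundle over $S^7\#S^7$ of class $a(\varphi)+a(k)$, and a transversal section whose zero set is the image of $f\#k$.
Let $\varphi'$ be given by Lemma \ref{l:glu}.b.
The $\varphi$- and $\varphi'$-framings agree outside a small ball in $N$, and a hypersurface dual to $u$ can be chosen to miss this ball.
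Hence $e_{\varphi'}=e_\varphi$.

Taking $f$ to be a knot, we see that $a$ is a homomorphism.
We have shown that $A(f)+a(k)\subset A(f\#k)$.
The same statement for $f\#k$ and $-k$ gives the opposite inclusion.

Suppose that $a(k)=0$.
Then $\zeta_\psi$ is trivial, so $k$ is a complete intersection and has a framed Seifert manifold.
By Lemma \ref{l:min} it bounds a simply-connected $V$ with $H_2(V,\de V)=0$.
By duality $V$ is contractible.
Since $\de V\cong S^4$, we have $V\cong D^5$ \cite[\S9]{Mi65}.
Every diffeomorphism of $S^4$ extends over $D^5$ (because $\Gamma_5=0$), so $k$ extends to an embedding of $D^5$ and is trivial.
Thus $a$ is an injection between groups of order 12.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inv}]
By the definition of $\zeta_\varphi$ and Lemma \ref{l:glu}.b, $f$ is a complete intersection if and only if $0\in A(f)$.
So (a) follows from Theorem \ref{t:main} and Lemma \ref{l:glu}.a.

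To prove (b), first let $N\subset S^6$.
Take the map $F=(t,F')$ from the proof of Theorem \ref{t:main}, with $F'$ chosen so that $dF$ preserves the orientation.
By Lemma \ref{l:glu}.b it gives a gluing $\varphi_0$.
The first vector of the $\varphi_0$-framing shifts $N$ into an open hemisphere, so $\varphi_0$ is unlinked.
By Lemmas \ref{l:glu}.a and \ref{l:change} every gluing $\varphi$ is unlinked.
Applying these lemmas to $\varphi$, and using $\im e_\varphi=-\im e_\varphi$, we obtain $A(f)=a(\varphi)+\im e_\varphi$.

In the general case take a knot $k$ with $a(k)=-a(\varphi)$, and a gluing $\varphi'$ as in Addendum \ref{a:add}.
By (Z) and part (a) the embedding $f\#k$ is compressible.
So by the case already proved
$$A(f)-a(\varphi)=A(f\#k)=a(\varphi')+\im e_{\varphi'}=\im e_\varphi.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{t:s1s3}, Example \ref{e:ex} and the corollaries}\label{s:cor}

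\begin{proof}[Proof of Corollaries \ref{c:knots} and \ref{c:b1}]
Suppose that $f$ has trivial products.
By (Z), Theorem \ref{t:inv}.a and Addendum \ref{a:add}, $f\#k$ is compressible if and only if $-a(k)\in A(f)$.
This gives $(i)\Rightarrow(ii)$.
It also gives Corollary \ref{c:b1}, because $H^1(N)=0$ when $H_1(N)$ is finite.
The implication $(ii)\Rightarrow(iii)$ holds by (Z), $(iii)\Rightarrow(iv)$ holds by (S), and $(iv)\Rightarrow(i)$ is clear.
\end{proof}

For an embedding $f\colon N\to\R^6$ write $e:=e_{\varphi_0}$, with $\varphi_0$ as in the proof of Theorem \ref{t:inv}.
Since $a(\varphi_0)=0$, we have
$$A(f\#k)=a(k)+\im e.\eqno(**)$$
If $f(N)\subset\R^5$, we may take the $\varphi_0$-framing to consist of two constant vectors and the normal vector of $N$ in $\R^5$.

\begin{proof}[Proof of Theorem \ref{t:s1s3}.a]
We have $\lambda(\tau(l,b))=l$ \cite[\S1.2]{CS-I}.
So if $\tau(l,b)\#k$ is compressible, then $l=0$ by (S) and (Z).

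The inclusion $V_{3,2}\subset V_{4,2}$ induces a split injection
$$\Z\cong\pi_3(SO_3)=\pi_3(V_{3,2})\to\pi_3(V_{4,2})=\pi_3(SO_4).$$
The elements of its image give embeddings into $\R^6$, so they have $l=0$.
Hence the image is $0\oplus\Z$.
Thus $\tau(0,b)$ is obtained from the standard $S^3\subset\R^6$ with the standard framing twisted by $\pm b\in\pi_3(SO_3)$.

A generator of $H^1(S^1\times S^3)$ is dual to $1\times S^3$.
The framing of this sphere in $\R^6$ agrees with the twisted one up to a constant matrix, because $\pi_3(SO_2)=0$.
The map $\pi_3(SO_3)\to\pi_3(SO)$ is multiplication by 2, and $J\colon\pi_3(SO)\to\pi_3^S$ is onto.
So $e$ takes the value $\pm2b$ on a generator.
Multiples of the generator are dual to parallel copies of the sphere, hence $\im e=2b\Z_{24}$.
By $(**)$
$$A(\tau(0,b)\#k)=a(k)+2b\Z_{24}.$$
This set contains 0 if and only if $k\in bE^7(S^4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:s1s3}.b]
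Suppose that $f\colon S^1\times S^3\to S^5$ is isotopic in $S^7$ to $\tau(l,b)\#k$.
Then $l=0$ by (a).
The image $N$ of $f$ cuts $S^5$ into two parts $X$ and $Y$, and $H^1(X)\oplus H^1(Y)\cong H^1(N)\cong\Z$.
So every map $N\to S^1$ extends over one of the parts.
Hence its regular preimage is framed null-bordant, and $e=0$.
Therefore $a(k)+2b\Z_{24}=A(f)=\{0\}$, i.e.\ $b$ is divisible by 12 and $k=0$.

Conversely, for every $m\in\Z$ there is an embedding $S^3\to\R^5$ whose Smale invariant is $24m\in\pi_3(V_{5,3})=\pi_3(SO)=\Z$ \cite{HM85}.
Extend it to an embedding $D^2\times S^3\to\R^5$.
Every embedding $S^3\to S^7$ is isotopic to the standard one \cite{Ha66}.
So in $S^7$ this extension is isotopic to the embedding defined by some $(l,b)\in\pi_3(V_{4,2})$.
Thus $\tau(l,b)$ is isotopic into $S^5$, and $l=0$ by (a).
Compare the two embeddings of $D^2\times S^3$ as immersions into $\R^7$.
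Their Smale-Hirsch invariants in $\pi_3(V_{7,5})=\pi_3(SO)$ are $24m$ and $\pm2b$.
Hence $b=\pm12m$, with a sign independent of $m$.
\end{proof}

\begin{proof}[Proof of Example \ref{e:ex}.a]
The embedding $\tau(1,0)$ bounds $V_0=D^2\times S^3$, whose normal bundle is trivial.
The sphere $0\times S^3$ has linking number 1 with its push-off.
Take a circle in $\de V_0$ representing $d$ times a generator.
By general position it bounds an embedded disk which meets $V_0$ only in its boundary and leaves $V_0$ along the outer normal of $\de V_0$.
Since $\pi_1(V_{5,2})=0$, the framing of $V_0$ extends to two normal vector fields on the disk.
Thicken the disk in the three remaining directions.
We obtain a framed Seifert manifold $V=V_0\cup D^2\times D^3\simeq S^3\vee S^2$ for $N:=\de V$, and $H_1(N)\cong\Z_d$.

The class $x|_{\Int V}$ is the normal Euler class of $V$, so $x^2=0$ by $(*)$.
Since $H^3(C)=0$ and $H^j(C)=0$ for $j\ge6$, all integral products vanish.

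The push-off of $0\times S^3$ generates $H_3(S-V)\cong\Z$.
By Lemma \ref{l:push}.a it also generates $H_3(S-N)\cong\Z_d$.
So a generator $y$ of $H^3(S-N;\Z_d)$ restricts to a generator of $H^3(V;\Z_d)$.
By $(*)$ and Lemma \ref{l:push}.a, $x\cup y$ generates $H^5(S-N;\Z_d)\cong H_1(N;\Z_d)\ne0$.
Hence the embedding is not compressible.
\end{proof}

\begin{proof}[Proof of Example \ref{e:ex}.b]
The standard torus is defined inductively: $T^{j+1}\subset\R^{j+2}$ is the boundary of a tubular neighborhood of $T^j\subset\R^{j+1}\subset\R^{j+2}$.
Since $T^4\subset\R^5$, every value of $e$ comes from $\pi_5(S^2)\cong\Z_2$.
So $\im e\subset\{0,12\}$.

The stable framing of $T^4$ is the product of four copies of the framing of $S^1\subset\R^2$.
It differs from the translation-invariant framing by the block diagonal map $T^4=(SO_2)^4\to SO$.
This map is homotopic to $(g_1,\dots,g_4)\mapsto g_1g_2g_3g_4\in SO_2\subset SO$.
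Hence the hypersurface $\{g_1g_2g_3g_4=1\}\cong T^3$ has the translation-invariant framing.
It represents $\eta^3=12\in\Z_{24}$ \cite{To62}.
So $\im e=\{0,12\}$, and the assertion follows from $(**)$.
\end{proof}

\section{Proof of Lemma \ref{l:min}}\label{s:min}

A framed Seifert manifold lies in $\R^{n+3}\subset S$, so it is stably framed.
A surgery on a stably framed manifold is {\it framed} if the stable framing extends over its trace.

In this and the next section we use the following theorem of Smale; see \cite[Theorems 6.4, 7.6, 8.1 and the proof of Theorem 7.8]{Mi65}.

\smallskip
{\bf Handle Theorem.}
{\it Let $Y$ be a cobordism of dimension $m\ge\max(6,2q+2)$ between $U_+$ and $U_-$, which is a product along their boundaries.
Suppose that $Y,U_+,U_-$ are simply-connected and $H_j(Y,U_\pm)=0$ for $j\le q$.
Then $Y$ is obtained from a collar of $U_+$ by attaching handles whose indices lie between $q+1$ and $m-q-1$.}

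\begin{Lemma}\label{l:conn}
Let $1\le r\le q$ and let $V$ be an $(r-1)$-connected framed Seifert manifold.
Then $H_j(V,N)=0$ for $j<r$, and $S-V$ is $r$-connected.
\end{Lemma}

\begin{proof}
The first assertion follows from the exact sequence of the pair, because $N$ is $(q-2)$-connected.
The manifold $V$ has a spine of dimension at most $n$, so $S-V$ is simply-connected by general position.
By Alexander and Lefschetz duality
$$\widetilde H_j(S-V)\cong H^{n+2-j}(V)\cong H_{j-1}(V,N)=0\quad\text{for}\quad j\le r.\qedhere$$
\end{proof}

\begin{Lemma}[Ambient surgery]\label{l:amb}
Let $1\le r\le n/2$ and let $V$ be an $(r-1)$-connected framed Seifert manifold for $f$.
Let $V'$ be the result of framed surgeries on disjoint $r$-spheres in $\Int V$.
Then $f$ has a framed Seifert manifold diffeomorphic to $V'$ relative to $N$.
\end{Lemma}

\begin{proof}
Let $(v_1,v_2)$ be the normal framing of $V$.
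By Lemma \ref{l:conn} the given spheres become null-homotopic in $S-V$ after a shift along $v_1$.
We have $2(r+1)<n+3$.
So by general position the spheres bound disjoint embedded disks in $\R^{n+3}$ which leave $V$ along $v_1$ and whose interiors miss $V$.

Let $\Delta$ be one of the disks and $\de\Delta\times D^{n+1-r}\subset V$ the embedding used for the surgery.
Over $\de\Delta$ the normal bundle of $\Delta$ is framed by the coordinates of $D^{n+1-r}$ and by $v_2$.
The obstruction to extending this framing over $\Delta$ lies in $\pi_r(SO_{n+2-r})$, which equals $\pi_r(SO)$ because $2r\le n$.
Add a trivialization of the tangent bundle of $\Delta$ to the framing.
We see that the obstruction is the difference, over $\de\Delta$, between the framing of the handle and the standard framing of $\R^{n+3}$.
The latter is the stable framing of $V$.
The surgery is framed, so the obstruction vanishes.

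Use the extended framings to thicken the disks to handles $\Delta\times D^{n+1-r}$ normal to $v_2$.
Together with a thickening of $V$ along $v_1$, they form an embedded trace of the surgeries, with normal vector field $v_2$.
The other end $V'$ of the trace is framed by its normal in the trace and by $v_2$.
Its boundary is a parallel copy of $N$, which an ambient isotopy returns to $N$.
\end{proof}

\begin{Lemma}\label{l:abs}
Let $n=2q$ and let $V$ be a compact $(q-1)$-connected stably framed manifold with boundary $N$.
Then framed surgeries on some disjoint $q$-spheres in $\Int V$ give a $(q-1)$-connected manifold $V'$ with $H_q(V',N)\cong H_{q-1}(N)$.
\end{Lemma}

\begin{proof}
We build $V'$ from $N$, and then compare it with $V$.

\smallskip
{\it Step 1: handles of index $q$.}
Make framed surgeries on disjoint $(q-1)$-spheres generating $\pi_{q-1}(N)$ \cite[\S\S5, 6]{KM63}.
Let $W$ be their trace and $M$ the resulting $(q-1)$-connected $2q$-manifold.
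Let $b_1,\dots,b_s\in H_q(M)$ be the classes of the belt spheres.
These spheres are disjoint and have trivial normal bundles, so $b_i\cdot b_j=0$ for all $i,j$.
Up to sign, the natural map
$$\beta\colon H_q(M)\to H_q(W,N)=\Z^s\quad\text{is}\quad z\mapsto(z\cdot b_1,\dots,z\cdot b_s).$$
Up to homotopy $W$ is obtained from $M$ by attaching $(q+1)$-cells.
So $H_{q-1}(W)=0$ and $H_q(M)\to H_q(W)$ is onto.
By the exact sequence of $(W,N)$ we obtain
$$H_{q-1}(N)\cong\Z^s/\im\beta.$$

{\it Step 2: choice of a Lagrangian.}
The manifold $M$ is framed null-bordant.
So for $q$ even its intersection form is even and has signature 0.
For $q$ odd the framing gives a quadratic refinement $\mu\colon H_q(M)\to\Z_2$ with Arf invariant 0 \cite[Chapter III]{Br72}.
In both cases the form is hyperbolic over the rationals.
By Witt's theorem the classes $b_i$ lie in an isotropic direct summand $K\subset H_q(M)$ of half rank.

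Take a basis $y_1,\dots,y_g$ of $K$.
For $q$ odd, $\mu|_K$ is a homomorphism, and we choose the basis so that $\mu(y_i)=0$ for $i>1$.
The form is unimodular and either even or alternating, so we can complete this basis by classes $z_1,\dots,z_g$ with $y_i\cdot z_j=\delta_{ij}$ and $z_i\cdot z_j=0$.
For $q$ odd we can also achieve $\mu(z_i)=0$ for all $i$.
Indeed, if $\mu(y_i)=0$, replace $z_i$ by $z_i+y_i$ if necessary; if $\mu(y_1)=1$, then $\mu(z_1)$ equals the Arf invariant.

Let $L$ be the span of $z_1,\dots,z_g$.
Since $H_q(M)=K\oplus L$ and $\beta(K)=0$, we have $\beta(L)=\im\beta$.

\smallskip
{\it Step 3: handles of index $q+1$.}
There are framed surgeries on disjoint spheres representing $z_1,\dots,z_g$ whose result is a homotopy sphere $\Sigma$.
For $q\ge3$ this is middle-dimensional surgery \cite[Chapter IV]{Br72}.

For $q=2$ we use two theorems of Wall.
Simply-connected closed 4-manifolds with isomorphic forms become diffeomorphic after connected sum with copies of $S^2\times S^2$ \cite{Wa64b}.
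So by adding trivial circles in Step 1 we may assume that $M=\#_g(S^2\times S^2)$ with $g\ge2$.
Every isometry of the form of this manifold is induced by a diffeomorphism \cite[Theorem 2]{Wa64a}.
So we may assume that $z_1,\dots,z_g$ are the second factors of the summands.
Surgeries on them give $S^4$, and are framed because $\pi_2(SO)=0$.

Let $W'$ be the trace of these surgeries.

\smallskip
{\it Step 4: construction of $V'$.}
The framed manifold $X:=V\cup_NW\cup_MW'$ has odd dimension $2q+1\ge5$ and is bounded by the homotopy sphere $\Sigma$.
By \cite[Theorem 6.6]{KM63} framed surgeries turn $X$ into a $q$-connected, hence contractible, manifold $X'$.
Put
$$V':=W\cup_MW'\cup_\Sigma X'.$$
It is obtained from $X'$ by attaching handles of indices $q$ and $q+1$, so it is $(q-1)$-connected.
The homology of $(X',\Sigma)$ is concentrated in degree $2q+1$.
Therefore
$$H_q(V',N)\cong H_q(W\cup W',N)\cong\Z^s/\beta(L)=\Z^s/\im\beta\cong H_{q-1}(N).$$

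{\it Step 5: comparison with $V$.}
The trace $Y$ of the surgeries of Step 4 is a framed manifold with boundary $X\cup_\Sigma X'=V\cup_NV'$.
Its framing extends that of $V$.
Since $\dim Y=2q+2$, we can make $Y$ $q$-connected by framed surgeries in its interior.
Regard $Y$ as a cobordism between $V$ and $V'$ relative to $N$.
Then $H_j(Y,V)=H_j(Y,V')=0$ for $j\le q$.
By the Handle Theorem $Y$ has a decomposition with handles of index $q+1$ only.
The corresponding surgeries are framed because $Y$ is framed.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:min}]
Suppose that $V$ is an $(r-1)$-connected framed Seifert manifold and $1\le r\le q-1$.
Then $2r+1<\dim V$, so framed surgeries on generators of $\pi_r(V)$ give an $r$-connected manifold \cite[\S\S5, 6]{KM63}.
By Lemma \ref{l:amb} and induction, $f$ has a $(q-1)$-connected framed Seifert manifold.
For $n$ odd it is minimal.
For $n=2q$ apply Lemma \ref{l:abs}, and then Lemma \ref{l:amb} with $r=q$.
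\end{proof}

\section{Proof of Lemma \ref{l:push}}\label{s:push}

By Lemma \ref{l:conn} the space $S-V$ is $q$-connected, and for every $G$
$$H^j(V;G)\cong H_{n+1-j}(V,N;G)=0\quad\text{for}\quad j\ge n+2-q.\eqno(\dagger)$$
The bound $n+2-q$ equals $q+2$ for $n$ even and $q+1$ for $n$ odd.

\begin{proof}[Proof of (a)]
In the exact sequences of the pair $(S-N,S-V)$ the groups following the two maps are
$$H_{q+1}(S-N,S-V)\cong H_{q-1}(V)=0\quad\text{and}\quad H^{q+3}(S-V;G)\cong\widetilde H_{q-1}(V;G)=0.$$
Here we use the Thom isomorphism and Alexander duality, respectively.
\end{proof}

\begin{proof}[Proof of (b)]
Put $H:=\pi_{q+1}(S-V)=H_{q+1}(S-V)$.
Let $\iota\in H^{q+1}(S-V;H)$ be the class corresponding to $\id_H$.
By $(\dagger)$ the only obstruction to a null-homotopy of the push-off is the pullback $o\in H^{q+1}(V;H)$ of $\iota$.
For $n$ odd this group is zero.

Let $n=2q$.
By duality and minimality
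$$H\cong H_q(V,N)\cong H_{q-1}(N)\cong H_{q+1}(S-N).$$
Also
$$H^{q+1}(V;H)\overset{(1)}\cong H_q(V,N)\otimes H\overset{(2)}\cong H_{q-1}(N)\otimes H\overset{(3)}\cong H^{q+3}(S-N;H),$$
where

$\bullet$ (1) holds by Lefschetz duality and because $H_{q-1}(V,N)=0$;

$\bullet$ (2) holds because $V$ is minimal;

$\bullet$ (3) holds by Alexander duality and because $N$ is $(q-2)$-connected.

A surjection between isomorphic finitely generated abelian groups is an isomorphism.
So for $G=H$ both maps of part (a) are isomorphisms.
By the first of them and the universal coefficient theorem, $\iota$ is the restriction of a class $y\in H^{q+1}(S-N;H)$.
In $S-N$ the push-off of $\Int V$ is homotopic to the inclusion, so $o=y|_{\Int V}$.
By $(*)$ we have $\Phi(o)=x\cup y=0$.
Since $\Phi$ is injective, $o=0$.
\end{proof}

Part (c) is an engulfing statement of the kind found in \cite{Hi66} and \cite[Theorem A and \S1.5]{Kl02}.
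We give a direct proof.

\begin{proof}[Proof of (c)]
Put $I:=[-1,1]$ and use the framing to embed $V\times I\times I$ into $S$.
Let $E\simeq S-V$ be the closure of the complement of the image.
It is a cobordism between $U_\pm:=V\times I\times\{\pm1\}$, and is a product along their boundaries.
Write $U:=U_+$.
The inclusion $U\to E$ is null-homotopic by the hypothesis.
The embedding $f$ is isotopic to an embedding into $\Int U$.
The boundary of a smooth $(n+3)$-ball in $S$ is ambient isotopic to the equator.
So it suffices to construct a ball $B\subset E$ with $U\subset\de B$.

Since $E$ is $q$-connected and $U_\pm$ are $(q-1)$-connected, $H_j(E,U_\pm)=0$ for $j\le q$.
By the Handle Theorem, $E$ is obtained from a collar of $U$ by attaching handles of indices $q+1$ and $q+2$.
Let $D_*$ be the chain complex of this decomposition.

By $(\dagger)$ the reduced homology of $U\simeq V$ is concentrated in degrees $q$ and $q+1$, and is free in degree $q+1$.
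So the chain complex of $(\Cone U,U)$ is equivalent to a complex $d\colon F_{q+2}\to F_{q+1}$ of finitely generated free abelian groups.
The null-homotopy is a map $(\Cone U,U)\to(E,U)$.
It gives a chain map $\chi\colon F_*\to D_*$ such that the composition
$$H_j(F_*;G)\overset{\chi_*}\longrightarrow H_j(E,U;G)\overset\de\longrightarrow\widetilde H_{j-1}(U;G)\eqno(\ddagger)$$
is an isomorphism for all $j$ and $G$.

Add $\rk F_{q+1}$ cancelling pairs of handles of indices $q+1$ and $q+2$.
This adds the summand $\id\colon F_{q+1}\to F_{q+1}$ to $D_*$.
Replace $\chi$ by the chain map with components
$$(\chi,d)\colon F_{q+2}\to D_{q+2}\oplus F_{q+1}\quad\text{and}\quad(\chi,\id)\colon F_{q+1}\to D_{q+1}\oplus F_{q+1}.$$
This does not change $\chi_*$.
Both components are injective modulo every prime $p$.
For the second this is obvious.
The kernel of the first modulo $p$ is the kernel of $\chi_*$ on $H_{q+2}(F_*;\Z_p)$, which is zero by $(\ddagger)$.
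Hence both components are split injective.

So by handle slides \cite[Theorem 7.6]{Mi65} we may assume that the image of $F_*$ is spanned by some of the handles.
Call them {\it marked}.
The image is a subcomplex.
Hence the attaching sphere of a marked $(q+2)$-handle has intersection number zero with the belt sphere of every unmarked $(q+1)$-handle.
These spheres have dimensions $q+1\ge3$ and $n+1-q\ge3$, and the level containing them is simply-connected.
By the Whitney trick we may assume that the marked $(q+2)$-handles miss the unmarked $(q+1)$-handles.

Let $B$ be the union of the collar of $U$ and the marked handles.
It is simply-connected.
By $(\ddagger)$ the map $\de\colon H_j(B,U)\to\widetilde H_{j-1}(U)$ is an isomorphism for every $j$.
So $B$ is contractible.
Its boundary is obtained from the simply-connected manifold $\de(U\times I)$ by surgeries on spheres of dimension at least 2 and codimension at least 3.
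So $\de B$ is simply-connected.
After rounding the corners, $B$ is a ball by the $h$-cobordism theorem.
\end{proof}

\section{Proof of Lemma \ref{l:change}}\label{s:change}

Identify $\R^3$ with the imaginary quaternions, the first basis vector being $\ii$.
Let $\Ad\colon S^3\to SO_3$ be the action by conjugation.
The rotation about $z\in S^2$ through an angle $\theta$ is $\Ad\exp(z\theta/2)$.

Trivialize $\zeta_\varphi$ over the ball $D$ so that over $T$ the trivialization is pulled back from the $\varphi$-framing.
This framing identifies $T$ with $N\times D^3$ and $\de C$ with $N\times S^2$.
Put $C':=C\cap D$.

\smallskip
{\bf Definition of $\rho$ and $\rho_u$.}
Define
$$\rho\colon(\R/2\pi\Z)\times S^2\to S^3\quad\text{by}\quad\rho(\theta,z):=\exp(\ii\theta/2)\exp(-z\theta/2).$$
Both factors change sign when $2\pi$ is added to $\theta$, so $\rho$ is well defined.
For $u\colon N\to\R/2\pi\Z$ define $\rho_u\colon\de C\to S^3$ by $\rho_u(y,z):=\rho(u(y),z)$.

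\begin{Lemma}\label{l:ext}
Let $n=4$ and let $\varphi$ be unlinked.

(a) The map $\rho_u$ extends to a map $\gamma\colon C'\to S^3$.

(b) For every such extension $[\gamma|_{\de D}]=\pm e_\varphi(u)\in\pi_3^S$, with a sign independent of $u$.
\end{Lemma}

\begin{proof}[Proof of (a)]
The inclusion $N\times\ii\to C$ is null-homotopic.
The space $C$ is obtained from $C'$ by attaching a 7-cell, and $\dim N=4$, so the null-homotopy can be taken in $C'$.
It extends the inclusion of $\de C$ to a map
$$Z:=\de C\cup\Cone(N\times\ii)\to C'.$$
Consider the composition
$$H_j(Z,\de C)\to H_j(C',\de C)\cong H_j(D,T)\cong\widetilde H_{j-1}(N).$$
It is the boundary isomorphism of the pair $(\Cone N,N)$.
Hence $Z\to C'$ is a homology equivalence.
Both spaces are simply-connected, so it is a homotopy equivalence relative to $\de C$.
Since $\rho_u(y,\ii)=1$, the map $\rho_u$ extends over $Z$, and hence over $C'$.
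\end{proof}

\begin{proof}[Proof of (b)]
The equation $\rho(\theta,z)=-1$ means that $\exp(\ii\theta/2)=-\exp(z\theta/2)$.
Comparing real parts gives $\theta=\pi$, and then $z=-\ii$.
This solution is a regular point of $\rho$, because $\rho(\theta,-\ii)=\exp(\ii\theta)$ and $\rho(\pi,z)=-\ii z$.

We may assume that $\pi$ is a regular value of $u$; put $P:=u^{-1}(\pi)$.
Then $\rho_u^{-1}(-1)=P\times\{-\ii\}$.
In $D$ this manifold is framed by the gradient of $u$, a fixed basis of the tangent plane to $S^2$ at $-\ii$, and the normal to $\de C$.
The last three vectors differ from the $\varphi$-framing by a constant matrix.
So the manifold represents $\pm e_\varphi(u)$.
Make $\gamma$ transversal to $-1$ without changing it on $\de C$.
Then $\gamma^{-1}(-1)$ is a framed bordism between this manifold and $(\gamma|_{\de D})^{-1}(-1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:change}]
The bundle $\zeta_{u\varphi}$ is obtained by cutting $\zeta_\varphi$ along $\de C$ and regluing it.
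Over $(y,z)\in\de C$ a vector $v$ on the side of $T$ is identified with the vector $\Ad\exp(zu(y)/2)\,v$ on the side of $C$.
Take $\gamma$ from Lemma \ref{l:ext}.a.
On $\de C$ we have
$$\gamma(y,z)\exp(zu(y)/2)=\exp(\ii u(y)/2).$$
Hence the maps $\Ad\exp(\ii u(y)/2)$ over $T$ and $\Ad\gamma$ over $C'$ form a trivialization of $\zeta_{u\varphi}|_D$.

The first of these maps fixes $\ii$.
So the $u\varphi$-framing has the same first vector as the $\varphi$-framing, and $u\varphi$ is unlinked.
Over $S-\Int D$ the bundles $\zeta_\varphi$ and $\zeta_{u\varphi}$ coincide.
So their clutching functions differ by the factor $\Ad\gamma|_{\de D}$.
Now the formula for $a(u\varphi)-a(\varphi)$ follows from Lemma \ref{l:ext}.b.
\end{proof}

\section{Discussion of the compression problem}\label{s:disc}

\begin{Remark}[The approach to compression]
To compress $N\subset S^7$ is to find a 7-ball with $N$ on its boundary.
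Such a ball would be a thickened cone on $N$.
This cone has codimension 2, which is outside the range of engulfing theorems.
A simply-connected framed Seifert manifold $V$ contains $N$ but has the homotopy type of a 3-complex.
So the cone on $V$ has homotopy codimension 3, and the self-linking criterion mentioned in Remark \ref{r:general} applies to $V$.

However, the self-linking class of $V$ lies in $H^3(V)\otimes H^3(V)$, while the complement of $N$ detects only its image in $H^3(N)\otimes H^3(N)$.
The role of Lemma \ref{l:min} is to make these two groups equal.
Ambient surgery on Seifert manifolds is a classical tool for knots in codimension 2 \cite{Le65'}.
In codimension 3 it can be carried out in the middle dimension without obstruction (Lemma \ref{l:amb}), which lets us replace $V$ by a null-bordism constructed abstractly.
\end{Remark}

\begin{Remark}[Related invariants]
For simply-connected 4-manifolds Skopenkov detects knots by an attaching invariant, which extends the Haefliger-Levine invariant with values in $\pi_6(S^2)$ \cite[\S3]{Sk10}.
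The class $a(\varphi)$ plays the same role here.
For torsion free $H_1(N)$ Crowley and Skopenkov detect knots by the Kreck invariant.
That invariant also depends on a choice, and they measure the dependence by a map defined on a subgroup of $H_3(N)\cong H^1(N)$ \cite[\S2]{CS-II}.
Lemma \ref{l:change} is the counterpart of this for $a(\varphi)$.
The proofs of Theorems \ref{t:main} and \ref{t:inv} do not use the classification of embeddings of any manifold other than $S^4$.
\end{Remark}

The following questions are not settled in this paper.

\begin{Problem}
(a) Describe the embeddings $N\to S^7$ that are isotopic into $S^5$, for a general 4-manifold $N$.
This includes deciding whether $N$ embeds into $S^5$ at all.
Besides compressibility, a necessary condition is $A(f)\subset\{0,12\}$, by the first paragraph of the proof of Example \ref{e:ex}.b.

(b) Find a compressibility criterion for embeddings of $n$-manifolds into $S^{n+3}$, $n\ge5$, without the connectivity assumption of Theorem \ref{t:main}.
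\end{Problem}

\end{document}
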